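\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A maximum principle for the Opdam--Cherednik kernel]{The Laplace representation of the Opdam--Cherednik kernel follows from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of McSwiggen and Sahi that the Opdam--Cherednik kernel is the Laplace transform of a positive measure on the convex hull of a Weyl group orbit. The proof consists of a first derivative test on a compact convex set, followed by the Stone--Weierstrass and Riesz theorems. It uses nothing about the kernel beyond its defining equations, and it treats all root systems, nonnegative multiplicities and complex spectral parameters at once. The same argument proves R\"osler's theorem on the Dunkl kernel for every finite reflection group.
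\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two ways to convince a skeptic that a measure exists. You can build it while they watch, laying down approximations and checking that these settle on the right limit. Or you can hand them an inequality and leave the building to the Riesz representation theorem. The first way tends to teach you more about the measure. The second, when it is available, lets everyone go home early.

The classical example of the second way is harmonic measure. Let $\Omega \subset \R^n$ be a bounded domain with smooth boundary, and let $x \in \Omega$. A function $h$ that is harmonic in $\Omega$ and continuous up to the boundary satisfies
\begin{equation} \label{eqn:harmonic}
h(x) \le \max_{\partial \Omega} h.
\end{equation}
Thus $h(x)$ is a positive linear functional of the boundary values, and so it is their average with respect to a probability measure. One obtains a Poisson formula without ever finding the Poisson kernel.

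In this paper we show that the same reasoning yields the integral representation
\begin{equation} \label{eqn:intro-main}
G_{k,s-\rho}(x) = \int_V e^{\langle s, y \rangle} \, \pi_{k,x}(dy),
\end{equation}
first proved by McSwiggen and Sahi \cite[Theorem 3.2]{MS}. Here $G_{k,s}$ is the Opdam--Cherednik kernel of a root system in a Euclidean space $V$ with Weyl group $W_0$ and multiplicity $k \ge 0$, the vector $\rho$ is the weighted half-sum of the positive roots, and $\pi_{k,x}$ is a probability measure on the polytope $Q_x = \conv(W_0 \cdot x)$. For the multiplicities that come from symmetric spaces, the symmetrization of (\ref{eqn:intro-main}) is a form of Harish-Chandra's integral for spherical functions \cite{HC}, and $Q_x$ is the polytope in Kostant's convexity theorem \cite{Kostant}.

Our one technical ingredient is an analogue of (\ref{eqn:harmonic}): for all finite linear combinations,
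\begin{equation} \label{eqn:intro-max}
\re \sum_s a_s \, G_{k,s-\rho}(x) \;\le\; \max_{y \in Q_x} \, \re \sum_s a_s \, e^{\langle s, y \rangle}.
\end{equation}
To prove it, we join the two sides by a function of two variables, $u(z,y) = \re \sum_s a_s G_{k,s-\rho}(z) e^{\langle s,y \rangle}$, and maximize over pairs $(z,y)$ for which the translated orbit $y + W_0 \cdot z$ fits inside $Q_x$. Such a pair still fits if we reflect $z$, and it still fits if we shrink the orbit toward its point $y+z$. The eigenvalue equations relate these two moves, with a sign that forces the maximum to be attained where the orbit has shrunk to a point.

The history of (\ref{eqn:intro-main}) begins in rational Dunkl theory, where the corresponding formula is due to R\"osler \cite{Rosler}; a second proof for Weyl groups was given by R\"osler and Voit \cite{RV}. In the trigonometric theory, Trim\`eche \cite{Trimeche} obtained (\ref{eqn:intro-main}) with a distribution in place of the measure, and Anker \cite{Anker} established positivity in rank one. We know of two proofs of the general case. McSwiggen and Sahi \cite{MS} express the kernel as a limit of nonsymmetric Macdonald polynomials, using duality and Carlson's theorem, and draw positivity from the Ram--Yip formula. Langen \cite{Langen}, adapting a method from forthcoming work on the rational case, avoids Macdonald theory. He converts the eigenvalue equations into an integral equation, shows that it defines a contraction on a complete space of families of measures with a weighted Wasserstein metric, and identifies the Laplace transform of the fixed point through a uniqueness lemma. For the rational kernel there is also a short probabilistic proof by Jiang, Jing, Liu and Wang \cite{JJLW}, who apply the Feynman--Kac formula to a Markov chain on the orbit; Youssfi \cite{Youssfi} extends their construction to complex multiplicities.

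The proofs in \cite{MS, Langen, JJLW} all construct a candidate measure and then show that its transform is the kernel. Proving (\ref{eqn:intro-max}) directly removes both tasks. We need no approximating measures, integral equation or stochastic process, and no growth estimate or analyticity in $s$. Points on the walls and vanishing multiplicities are not special cases. On the other hand, the constructions in \cite{Langen, JJLW} also lead to the exact support and the absolute continuity of the measures. Those results go beyond the theorem of \cite{MS}, and we do not reprove them.

Several parts of our argument have precedents. The radial form of the eigenvalue equations is a standard tool \cite{deJeu, Op, RdJ}, and it is also the starting point of \cite{Langen} and \cite{JJLW}, the works closest to this one. The two moves described above are implicit in Langen's integral equation and in the martingale of \cite[\S 2.1]{JJLW}; our proof is related to the latter as (\ref{eqn:harmonic}) is related to Brownian motion. Schapira \cite[\S 3]{Schapira} used the sign of the reflection terms at an extremum to prove that $G_{k,s} > 0$ for real $s$ and that $|G_{k,s}| \le G_{k,\re s}$, and Langen's uniqueness lemma \cite[Lemma 2.8]{Langen} is also proved by examining a maximum. Both of those arguments concern one spectral parameter at a time. R\"osler's proof \cite{Rosler} obtains the measure from a positive functional, using a different minimum principle for generators of semigroups on polynomials. What we add is the use of the second variable $y$ and of the convex set of pairs $(z,y)$, which allow the textbook proof of the weak maximum principle to handle arbitrary linear combinations of kernels.

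\subsection{Overview}

Section \ref{sec:prelim} defines the kernel and writes down its radial equation. Section \ref{sec:main} proves the maximum principle (Theorem \ref{thm:max}) and deduces the representation (\ref{eqn:intro-main}) (Theorem \ref{thm:main}), followed by the positivity of the intertwining operator (Corollary \ref{cor:positivity}). Section \ref{sec:appl}, which is not needed for the main theorem, recalls the application to majorization and describes a way to estimate the measures $\pi_{k,x}$.

\section{Preliminaries} \label{sec:prelim}

\subsection{The Opdam--Cherednik kernel}

Our notation follows \cite{MS}. Let $\Phi$ be a crystallographic root system, possibly reducible or non-reduced, that spans a Euclidean space $V$. The inner product is extended bilinearly to the complexification $V_\C$. Write $\Phi^+$ for a set of positive roots, $s_\alpha$ for the orthogonal reflection in $\alpha^\perp$, and $W_0$ for the Weyl group. Given a $W_0$-invariant function $k : \Phi \to [0,\infty)$, put $\rho = \frac12 \sum_{\alpha \in \Phi^+} k(\alpha) \alpha$. Away from the hyperplanes $\alpha^\perp$, the \emph{Dunkl--Cherednik operators} are given by
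\[
D_{k,\xi} f(x) = \partial_\xi f(x) + \sum_{\alpha \in \Phi^+} k(\alpha) \frac{\langle \alpha, \xi \rangle}{1 - e^{-\langle \alpha, x \rangle}} \big[ f(x) - f(s_\alpha x) \big] - \langle \rho, \xi \rangle f(x), \qquad \xi \in V.
\]
For $s \in V_\C$, the \emph{Opdam--Cherednik kernel} $G_{k,s}$, constructed in \cite{Op}, is the unique smooth function on $V$ such that
\begin{equation} \label{eqn:eigen}
G_{k,s}(0) = 1, \qquad D_{k,\xi} G_{k,s} = \langle s, \xi \rangle G_{k,s} \quad \text{for all } \xi \in V.
\end{equation}

We abbreviate $g_s = G_{k,s-\rho}$. Evaluate the eigenvalue equation for $g_s$ at a point $z$, and choose $\xi = z$. The terms containing $\rho$ cancel, leaving the \emph{radial equation}
\begin{equation} \label{eqn:radial}
\langle s, z \rangle g_s(z) - \langle z, \nabla g_s(z) \rangle = \sum_{\alpha \in \Phi^+} c_\alpha(z) \big[ g_s(z) - g_s(s_\alpha z) \big], \qquad c_\alpha(z) = k(\alpha) \frac{\langle \alpha, z \rangle}{1 - e^{-\langle \alpha, z \rangle}}.
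\end{equation}
The function $a \mapsto a/(1-e^{-a})$, with the value $1$ at $a = 0$, is continuous and positive on $\R$. Hence (\ref{eqn:radial}) holds for every $z \in V$ by continuity, and the coefficients $c_\alpha(z)$ are \emph{nonnegative and independent of $s$}.

\subsection{Exponential sums} \label{sec:exp}

For $s \in V_\C$ let $e_s(y) = e^{\langle s, y \rangle}$, and let $\cE$ be the complex span of these functions on $V$. The $e_s$ are linearly independent, being joint eigenfunctions of the operators $\partial_\xi$ with distinct eigenvalues. For each $x \in V$ we can therefore define a linear functional
\begin{equation} \label{eqn:L-def}
L_x : \cE \to \C, \qquad L_x(e_s) = g_s(x).
\end{equation}
The space $\cE$ is an algebra that contains the constants, separates points and is closed under complex conjugation. By the Stone--Weierstrass theorem, its restrictions to any compact set $Q \subset V$ are uniformly dense in the space $C(Q)$ of continuous complex-valued functions.

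\section{Main results} \label{sec:main}

Fix $\Phi$ and $k \ge 0$ as above, and recall that $Q_x = \conv(W_0 \cdot x)$.

\begin{thm} \label{thm:max}
For all $x \in V$ and $f \in \cE$,
\begin{equation} \label{eqn:max}
\re L_x(f) \le \max_{Q_x} \, \re f.
\end{equation}
\end{thm}

\begin{proof}
Write $f$ as a finite sum $\sum_s a_s e_s$, and set
\[
u(z,y) = \re \sum_s a_s \, g_s(z) \, e^{\langle s, y \rangle}, \qquad z, y \in V,
\]
so that $u(x,0) = \re L_x(f)$ and $u(0,y) = \re f(y)$. Multiplying (\ref{eqn:radial}) by $a_s e^{\langle s, y \rangle}$, summing over $s$ and taking real parts, we find
\begin{equation} \label{eqn:transport}
\frac{d}{dt}\bigg|_{t=0} u\big( (1-t)z, \, y + tz \big) = \sum_{\alpha \in \Phi^+} c_\alpha(z) \big[ u(z,y) - u(s_\alpha z, y) \big].
\end{equation}

The set
\[
K = \big\{ (z,y) \in V \times V \; : \; |z| \le |x| \text{ and } y + wz \in Q_x \text{ for all } w \in W_0 \big\}
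\]
is compact and convex, and it contains $(x,0)$. If it contains $(z,y)$, then it contains each $(s_\alpha z, y)$. It also contains $(0, y+z)$, and hence the segment $((1-t)z, \, y+tz)$, $0 \le t \le 1$.

Let $\varepsilon > 0$, and choose $(z,y) \in K$ to maximize $u(z,y) - \varepsilon |z|$. Since $|s_\alpha z| = |z|$, maximality gives $u(z,y) \ge u(s_\alpha z, y)$ for every $\alpha$, so the right-hand side of (\ref{eqn:transport}) is nonnegative. Maximality along the segment then gives
\[
0 \;\ge\; \frac{d}{dt}\bigg|_{t=0} \Big[ u\big( (1-t)z, \, y+tz \big) - \varepsilon (1-t) |z| \Big] \;\ge\; \varepsilon |z|.
\]
Thus $z = 0$, and consequently $y \in Q_x$. Comparing with the point $(x,0) \in K$, we obtain
\[
u(x,0) - \varepsilon |x| \;\le\; u(0,y) \;\le\; \max_{Q_x} \, \re f.
\]
Letting $\varepsilon \to 0$ proves (\ref{eqn:max}).
\end{proof}

We can now deduce the theorem of McSwiggen and Sahi.

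\begin{thm} \label{thm:main}
For every multiplicity $k \ge 0$ and every $x \in V$, there is exactly one probability measure $\pi_{k,x}$ with support in $\conv(W_0 \cdot x)$ that satisfies
\begin{equation} \label{eqn:main}
G_{k,s-\rho}(x) = \int_V e^{\langle s, y \rangle} \, \pi_{k,x}(dy) \qquad \text{for all } s \in V_\C.
\end{equation}
\end{thm}

\begin{proof}
Applying (\ref{eqn:max}) to $e^{i\theta} f$ for all real $\theta$ gives $|L_x(f)| \le \max_{Q_x} |f|$ for $f \in \cE$. Hence $L_x(f)$ depends only on the restriction of $f$ to $Q_x$, and by density $L_x$ extends uniquely to a continuous linear functional on $C(Q_x)$. The extension still satisfies (\ref{eqn:max}), since both sides are continuous in the uniform norm.

Let $f \in C(Q_x)$ be real-valued. Then (\ref{eqn:max}) for $\pm i f$ shows that $L_x(f)$ is real, and (\ref{eqn:max}) for $\pm f$ shows that $\min f \le L_x(f) \le \max f$. Thus $L_x$ is positive and $L_x(1) = 1$. By the Riesz representation theorem, $L_x$ is integration against a unique Borel probability measure $\pi_{k,x}$ on $Q_x$, and taking $f = e_s$ gives (\ref{eqn:main}). Any probability measure on $Q_x$ that satisfies (\ref{eqn:main}) agrees with $L_x$ on $\cE$, hence on $C(Q_x)$, and so equals $\pi_{k,x}$.
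\end{proof}

The \emph{trigonometric Dunkl intertwining operator} $\mathcal{V}_k$, constructed by Trim\`eche \cite{Trimeche}, is a continuous linear operator on $C^\infty(V)$ with $\mathcal{V}_k e_s = G_{k,s}$ for all $s \in V_\C$. As in \cite{MS}, its positivity follows from Theorem \ref{thm:main}.

\begin{cor} \label{cor:positivity}
For all $f \in C^\infty(V)$ and $x \in V$,
\[
\mathcal{V}_k f(x) = \int_V f(y) \, e^{\langle \rho, y \rangle} \, \pi_{k,x}(dy).
\]
In particular, $f \ge 0$ implies $\mathcal{V}_k f \ge 0$.
\end{cor}

\begin{proof}
For fixed $x$, each side is a continuous linear functional of $f \in C^\infty(V)$, that is, a compactly supported distribution. Both take the value $G_{k,s}(x)$ at $f = e_s$. They therefore have the same Fourier transform, and so they are equal.
\end{proof}

\begin{remark} \label{rem:rational}
The proofs of Theorems \ref{thm:max} and \ref{thm:main} use only that the $g_s$ are $C^1$ functions with $g_s(0) = 1$ that satisfy the identity in (\ref{eqn:radial}) for some nonnegative coefficients independent of $s$. For any finite reflection group $W_0$ and any $k \ge 0$, the \emph{Dunkl kernel} $E_{k,s}$ (see \cite{Dunkl, deJeu}) is a smooth function with $E_{k,s}(0) = 1$ and
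\[
\partial_\xi E_{k,s}(z) + \sum_{\alpha \in \Phi^+} k(\alpha) \frac{\langle \alpha, \xi \rangle}{\langle \alpha, z \rangle} \big[ E_{k,s}(z) - E_{k,s}(s_\alpha z) \big] = \langle s, \xi \rangle E_{k,s}(z).
\]
Choosing $\xi = z$ gives the required identity with $c_\alpha(z) = k(\alpha)$. We thus recover R\"osler's theorem \cite{Rosler} that $s \mapsto E_{k,s}(x)$ is the Laplace transform of a probability measure on $Q_x$. This includes the noncrystallographic groups, which cannot be reached by a limit from the trigonometric theory.
\end{remark}

\section{Applications} \label{sec:appl}

\subsection{Spectral log-convexity and majorization}

The \emph{Heckman--Opdam hypergeometric function} is the average $F_{k,s}(x) = |W_0|^{-1} \sum_{w \in W_0} G_{k,s}(wx)$; it is $W_0$-invariant in $s$ \cite{Op}. The following consequence of Theorem \ref{thm:main} is due to McSwiggen and Sahi \cite[\S 4.1]{MS}, and its last assertion was conjectured by McSwiggen and Novak \cite[Conjecture 4.7]{MN}. We repeat the deduction so that the reader has an elementary proof in one place.

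\begin{cor}
For $k \ge 0$ and $x \in V$, both $G_{k,s}(x)$ and $F_{k,s}(x)$ are log-convex functions of $s \in V$. If $r \in V$ and $s \in \conv(W_0 \cdot r)$, then $F_{k,s}(x) \le F_{k,r}(x)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, both functions are Laplace transforms of nonzero positive measures of compact support, so they are log-convex by H\"older's inequality. In particular $s \mapsto F_{k,s}(x)$ is convex. It equals $F_{k,r}(x)$ at every point of $W_0 \cdot r$, and is therefore at most $F_{k,r}(x)$ on the convex hull of that orbit.
\end{proof}

\subsection{Further prospects}

Our proof gives no formula for $\pi_{k,x}$. In potential theory one compensates for the lack of a formula by comparing with superharmonic functions, and the same device is available here.

\begin{prop} \label{prop:comparison}
Let $v$ be a real-valued $C^1$ function on $V \times V$ such that, for all $z, y \in V$,
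\[
\frac{d}{dt}\bigg|_{t=0} v\big( (1-t)z, \, y + tz \big) \le \sum_{\alpha \in \Phi^+} c_\alpha(z) \big[ v(z,y) - v(s_\alpha z, y) \big].
\]
Then $\int_V v(0,y) \, \pi_{k,x}(dy) \le v(x,0)$ for all $x \in V$.
\end{prop}

\begin{proof}
Given $\delta > 0$, choose $f \in \cE$ with $|f - v(0, \cdot)| \le \delta$ on $Q_x$, and define $u$ as in the proof of Theorem \ref{thm:max}. That proof uses only the inequality $\ge$ in (\ref{eqn:transport}), which holds with $u - v$ in place of $u$. It therefore gives $(u-v)(x,0) \le \max_{Q_x} (u-v)(0,\cdot) \le \delta$. Hence
\[
\int_V v(0,y) \, \pi_{k,x}(dy) \;\le\; \re L_x(f) + \delta \;=\; u(x,0) + \delta \;\le\; v(x,0) + 2\delta,
\]
and we let $\delta \to 0$.
\end{proof}

In particular, if such a function has $v(0,\cdot) \ge 0$ on $Q_x$ and $v(0,\cdot) \ge 1$ on a Borel set $A$, then $\pi_{k,x}(A) \le v(x,0)$. It would be interesting to know whether explicit choices of $v$ can supply local estimates of the kind sought in \cite[\S 4.2]{MS} for the study of the heat kernel.

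\end{document}
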